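\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\gEDD}{\mathrm{gEDD}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Euclidean Distance Degree of Bundle Adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the complex critical points of the reprojection error when the cameras and the world points are both unknown, and the image points have general noise covariances. For two uncalibrated views of $n\ge 8$ points we prove a closed formula. Its first value is $779\,354\,768$. For $m\ge3$ views we prove that the count has order $n^{8m-15}\delta_m^n$, where $\delta_m$ is the degree of triangulating a single point. We also find the order for $m\ge4$ calibrated views, and for the joint triangulation of collinear points and of concurrent lines.
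\end{abstract}

\section*{Introduction}

Bundle adjustment recovers cameras and world points together by minimizing the reprojection error \cite{Triggs}. Under Gaussian noise it is the maximum likelihood estimator for Structure-from-Motion. The algebraic difficulty of such a problem is measured by its number of complex critical points, the \textit{Euclidean distance degree} (EDD) \cite{DHOST}.

This degree is understood when all but one feature of the scene is known. For one point seen by $m$ known general cameras it equals
\[
\delta_m=\tfrac92m^3-\tfrac{21}2m^2+8m-4
\]
by \cite{MRW}. Rydell, Shehu and Torres \cite{RST} showed that it drops to $3m-2$ for a point on a known line. Their algorithms accordingly choose the line first and then place the points on it one at a time. The optimal estimator has to choose the line and the points at once, and bundle adjustment has to do the same with the cameras. In both cases, $n$ features are coupled through a shared unknown.

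We study these coupled problems. Let $\cB_{m,n}$ be the variety of images of $n$ unknown points in $m$ unknown cameras, and let $\cB^{\rm cal}_{m,n}$ be its analogue for calibrated cameras. As is usual in bundle adjustment, each residual is weighted by an inverse covariance matrix. We write $\gEDD$ for the number of critical points when these matrices are general.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item For $n\ge8$,
\begin{equation}\label{eq:main}
\begin{aligned}
\gEDD(\cB_{2,n})={}&32\,(128n^3-528n^2+508n-81)\,6^{n-4}\\
&-(1824n^2-9804n+13850)\,5^{n-2}\\
&+(199n^2-875n+924)\,4^{n-1}\\
&+(32n^3+72n^2-536n+270)\,3^{n-3}\\
&-(n^4+2n^3-2n^2-63n+70)\,2^{n-1}\\
&-304n^3+1576n^2-1820n+1520.
\end{aligned}
\end{equation}
\item For fixed $m\ge3$ and $n\to\infty$, $\gEDD(\cB_{m,n})=\Theta(n^{8m-15}\delta_m^n)$.
\item For fixed $m\ge4$ and $n\to\infty$, $\gEDD(\cB^{\rm cal}_{m,n})=\Theta(n^{6m-7}\delta_m^n)$.
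\end{enumerate}
\end{theorem*}

Parts 2 and 3 come from a growth theorem for fitting $n$ points to an unknown member of a family of smooth varieties. It also gives the order $n^4(3m-2)^n$ for $n$ points on an unknown line in $m\ge4$ views. For identity covariances our counts are upper bounds, and for uncalibrated cameras we show that the exponential rate is unchanged.

\subsection*{Related work}

\paragraph{Triangulation.} The degrees $\delta_2=6$ and $\delta_3=47$ are due to Hartley and Sturm \cite{HS} and to Stew\'enius, Schaffalitzky and Nist\'er \cite{SSN}. Maxim, Rodriguez and Wang \cite{MRW} proved the formula for $\delta_m$ using Euler characteristics. After \cite{RST}, Duff and Rydell \cite{DR} conjectured the degrees of a catalogue of anchored varieties. Finkel and Rodriguez \cite{FR} treated anchors that are rational curves, and Hrub\'y and Shehu \cite{HrS} treated planes. The cameras and the anchor are known in all of these triangulation problems.

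\paragraph{Unknown cameras.} Connelly, Duff and Loucks-Tavitas \cite{CDL} conjectured the degree for one unknown camera and known points. The variety $\cB_{m,n}$ is an affine chart of the variety $\Gamma^{m,n}_{\mathbf p}$ of Agarwal, Duff, Lieblich and Thomas \cite{Atlas}, who formulate bundle adjustment as a nearest point problem on it. We know of no earlier count of its critical points.

\paragraph{Methods.} The link between distance degrees and conormal varieties comes from \cite{DHOST}; see \cite{MRWW} for affine varieties. The use of Euler obstructions in this setting comes from \cite{MRW}. We compute with Ohmoto's equivariant Chern--Schwartz--MacPherson classes \cite{Ohmoto}, localized as in Weber \cite{Weber}. Their relation to characteristic cycles is due to Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}, extending work of Sabbah and Ginzburg.

\bigskip

Section~\ref{s:var} defines the varieties and states the results. Section~\ref{s:num} evaluates the two-view formula. All proofs are in the Appendix.

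\section{Joint Reconstruction Varieties}\label{s:var}

We work over $\CC$, in a fixed affine chart $\CC^2$ of each image. A \textit{camera} is a $3\times4$ matrix of rank $3$. It is \textit{calibrated} if it has the form $[R\,|\,t]$ with $R\in\mathrm{SO}_3$. The \textit{affine multiview variety} $M_{\mathcal C}\subseteq\CC^{2m}$ of an arrangement $\mathcal C=(C_1,\dots,C_m)$ is the closure of the set of image tuples of world points. Following \cite{RST}, $M_{\mathcal C}^L$ is defined in the same way from the points on a line $L$. Likewise $L_{\mathcal C}^X$ is defined from the lines through a point $X$, in affine charts of the dual planes.

\begin{definition}\label{def:joint}
Let $(V_b)_{b\in B}$ be an algebraic family of irreducible subvarieties of $\CC^N$, with $B$ irreducible. Its $n$-th \textnormal{joint reconstruction variety} is
\[
X_n=\overline{\textstyle\bigcup_{b}V_b^{\,n}}\subseteq(\CC^N)^n,
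\]
where $b$ ranges over a sufficiently small dense open subset of $B$.
\end{definition}

The family $M_{\mathcal C}$ gives $\cB_{m,n}$ when $\mathcal C$ ranges over all arrangements, and $\cB^{\rm cal}_{m,n}$ when it ranges over calibrated ones. For a fixed general real $\mathcal C$, the family $(M_{\mathcal C}^L)_L$ gives the variety $\mathcal K_{\mathcal C,n}$ of images of $n$ collinear points. The family $(L_{\mathcal C}^X)_X$ gives the variety $\mathcal K^*_{\mathcal C,n}$ of images of $n$ concurrent lines. These are the configurations (L1) and (P1) of \cite{RST}, with the common line or point unobserved.

\subsection{The Euclidean distance problem}

Let $X\subseteq\CC^N$ be irreducible and let $W$ be an invertible symmetric matrix. We write $\EDD_W(X)$ for the number of critical points of
\[
f(z)=(z-u)^TW(z-u)
\]
on the smooth locus of $X$, for general $u$. We drop $W$ when it is the identity. The \textit{conormal variety} $N_X\subseteq\CC^N\times\CC^N$ is the closure of the set of pairs $(z,\rho)$ where $z\in X$ is smooth and $\rho$ annihilates $T_zX$. It has dimension $N$. Put
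\[
\gEDD(X)=\deg N_X .
\]
The next statement is an affine form of \cite[Theorem 5.4]{DHOST}.

\begin{proposition}\label{prop:weights}
We have $\EDD_W(X)\le\gEDD(X)$. Equality holds for general diagonal $W$, and for general block diagonal $W$ with any given block sizes.
\end{proposition}

In vision, $W$ has one $2\times2$ block for each image point. For a single feature, the blocks can be absorbed into general cameras. Hence \cite{HS,MRW,RST} give, for general $\mathcal C$,
\begin{equation}\label{eq:known}
\gEDD(M_{\mathcal C})=\delta_m,\qquad \gEDD(M_{\mathcal C}^L)=3m-2,\qquad \gEDD(L_{\mathcal C}^X)=\tfrac92m^2-\tfrac{19}2m+3,
\end{equation}
the last for $m\ge3$. The same values hold for $\EDD$. All three varieties are smooth when $m\ge3$.

\subsection{Two views}

The variety $\cB_{2,n}\subseteq\CC^{4n}$ is the closure of the set of $n$-tuples of point pairs that satisfy a common epipolar constraint. It is a proper subvariety exactly when $n\ge8$. Its nearest point problem is the Gold Standard estimation of the fundamental matrix \cite{HZ}.

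\begin{theorem}\label{thm:two}
Formula \eqref{eq:main} holds for every $n\ge8$.
\end{theorem}

The proof compactifies the space of fundamental matrices. Torus localization gives a signed count of all critical points on the compactification. We then classify those at which the fundamental matrix has rank one, and subtract their contribution.

\subsection{Any number of views}

For a variety $Z$ in an affine space, let $Z^\infty$ be the cone over its points at infinity. For a family as in Definition~\ref{def:joint}, let $\kappa$ be the dimension of the family of cones $N_{V_b}^\infty$, that is, the dimension of the set of their Chow forms.

\begin{theorem}\label{thm:growth}
Suppose that the general $V_b$ is smooth, and let $\delta=\gEDD(V_b)$. There are constants $c,C>0$ such that, for all large $n$,
\[
c\,n^\kappa\delta^n\le\gEDD(X_n)\le C\,n^\kappa\delta^n.
\]
\end{theorem}

\begin{theorem}\label{thm:orders}
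For fixed $m$ and $n\to\infty$:
\begin{enumerate}
\item $\gEDD(\cB_{m,n})=\Theta(n^{8m-15}\delta_m^n)$ if $m\ge3$;
\item $\gEDD(\cB^{\rm cal}_{m,n})=\Theta(n^{6m-7}\delta_m^n)$ if $m\ge4$;
\item $\gEDD(\mathcal K_{\mathcal C,n})=\Theta\big(n^4(3m-2)^n\big)$ if $m\ge4$;
\item $\gEDD(\mathcal K^*_{\mathcal C,n})=\Theta\big(n^3(\frac92m^2-\frac{19}2m+3)^n\big)$ if $m\ge3$.
\end{enumerate}
\end{theorem}

The exponent $8m-15$ is smaller than the number $11m-15$ of camera parameters. The $3m$ parameters that translate and scale the images do not affect the cone $N_{V_b}^\infty$.

\begin{proposition}\label{prop:unit}
Let $X_n$ be $\cB_{m,n}$ with $m\ge2$, or $\mathcal K_{\mathcal C,n}$ or $\mathcal K^*_{\mathcal C,n}$ with $m\ge3$. Let $\delta$ be the corresponding number in \eqref{eq:known}. Then $\lim_{n\to\infty}\EDD(X_n)^{1/n}=\delta$.
\end{proposition}

\section{Numerical Values}\label{s:num}

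The table compares Theorem~\ref{thm:two} with the count $6^n$ for two known cameras. The entries are evaluations of \eqref{eq:main}. We have not run homotopy computations of this size.

\begin{center}
\begin{tabular}{rrr}
\toprule
$n$ & known cameras & unknown cameras\\
\midrule
8 & $1\,679\,616$ & $779\,354\,768$\\
9 & $10\,077\,696$ & $8\,580\,154\,212$\\
10 & $60\,466\,176$ & $84\,606\,991\,424$\\
\bottomrule
\end{tabular}
\end{center}

With known cameras the problem splits into $n$ sextics, so a solver only needs $6n$ roots. Similarly, once the line is chosen, the methods of \cite{RST} need $n(3m-2)$ roots. Theorem~\ref{thm:orders} shows that they save an exponential factor over finding all critical points of the joint problem.

\section{Conclusion and Future Work}

For general covariances, we found the degree of uncalibrated two-view bundle adjustment exactly, and its order of growth for every larger number of views. The following questions are not settled here.
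\begin{itemize}
\item What is the exact two-view count for identity covariances, or for calibrated cameras?
\item Does $\gEDD(\cB_{m,n})/(n^{8m-15}\delta_m^n)$ converge for $m\ge3$, and to what?
\item How many of the critical points can be real local minima?
\end{itemize}

\appendix
\section*{Appendix}

Appendix~\ref{a:pre} collects the tools and proves Proposition~\ref{prop:weights}. Appendix~\ref{a:two} proves the two-view formula. Appendix~\ref{a:growth} proves the remaining results.

\section{Euclidean Distance Degree Preliminaries}\label{a:pre}

\subsection{Conormal varieties}

The cone $N_X^\infty$ is the limit of $tN_X=N_{tX}$ as $t\to0$. A limit of conormal varieties is a union of conormal varieties \cite{Sabbah}, here of cones. So $N_X^\infty$ is Lagrangian, the function $\rho\cdot z$ vanishes on it, and the form $\rho\cdot dz$ vanishes on each of its subvarieties.

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
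For general $u$, the critical points correspond to the points of $N_X\cap\{\rho=W(u-z)\}$, and these are reduced. There are at most $\deg N_X$ of them. Equality holds if $N_X^\infty\cap\{\rho=-Wz\}=\{0\}$, which is an open condition on $W$.

Suppose that it fails for general $W=\mathrm{diag}(w)$. Then there is locally a holomorphic $z(w)\ne0$ with $(z,-Wz)\in N_X^\infty$. We have $z^TWz=0$ and $z^TW\,dz=0$. Differentiating the first identity gives $\sum z_j^2\,dw_j=0$. So $z=0$, a contradiction.
\end{proof}

\subsection{Characteristic cycles and localization}\label{a:loc}

Every constructible function on $\CC^N$ is uniquely a sum $\varphi=\sum n_Z\Eu_Z$ of local Euler obstructions. The degree of its characteristic cycle is
\[
\deg\varphi=\sum(-1)^{\dim Z}n_Z\deg N_Z .
\]
Pushforward of constructible functions is integration along the fibers with respect to the Euler characteristic $\chi$.

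Let a torus act on a variety with finitely many fixed points, and let $\varphi$ be invariant. Let $c_p(\varphi)$ be the coefficient of a fixed point $p$ in the localized equivariant Chern--Schwartz--MacPherson class of $\varphi$, with every weight $w$ replaced by $-w/2$. We use these properties \cite{Ohmoto,Weber,AMSS}.
\begin{enumerate}[label=(C\arabic*)]
\item $c_p$ depends only on an invariant neighborhood of $p$ and is multiplicative on products. For a proper equivariant map $\pi$ we have $c_q(\pi_*\varphi)=\sum_{\pi(p)=q}c_p(\varphi)$.
\item On a line of weight $w$, $c_0(\one_\CC)=1-2/w$ and $c_0(\one_{\CC^*})=-2/w$. For the open orbit of an affine toric variety of dimension $d$, $c_0$ is $(-2)^d$ times the equivariant multiplicity.
\item On $\CC^N$, $\deg\varphi$ is the value of $c_0(\varphi)$ when all coordinates are given weight $1$.
\end{enumerate}
Property (C3) specializes \cite[Theorem 4.3]{AMSS}, which identifies the homogenized class of $\varphi$ with the multidegree of its characteristic cycle. Our normalization gives $z$ and $\rho$ equal weights, so the multidegree becomes the degree. We write $\langle w\rangle=(2-w)/w$.

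\subsection{Local indices}

For a holomorphic function $g$, let $\Delta_g\varphi(p)$ be $\varphi(p)$ minus the integral of $\varphi$ over the Milnor fiber of $g$ at $p$. The operator $\Delta_g$ commutes with proper pushforward. Moreover, $\Delta_g\Eu_Z(p)$ is $0$ if $(p,dg)\notin N_Z$, and it is $(-1)^{\dim Z}$ at a Morse point on the smooth locus of $Z$. See \cite{KS,Sch}. By Proposition~\ref{prop:weights}, $\deg\varphi=\sum_p\Delta_f\varphi(p)$ for general $W$ and $u$.

Let $\widehat Y$ be a complex manifold and let $Y$ be the complement of a normal crossing divisor, called the \textit{boundary}. The \textit{index} of $g$ is the function $\mu=(-1)^{\dim Y}\Delta_g\one_Y$ on $\widehat Y$. Its integral over a set is the \textit{total index} of that set. For a proper algebraic map $\pi:\widehat Y\to\CC^N$ and $g=f\circ\pi$ we obtain
\begin{equation}\label{eq:index}
(-1)^{\dim Y}\deg\pi_*\one_Y=\int_{\widehat Y}\mu\,d\chi .
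\end{equation}

The index is multiplicative for sums of functions in separate variables \cite{Massey}. On a line with coordinate $z$, the functions $0,z,z^2$ have indices $-1,0,1$ at the origin. If the coordinate $\nu$ defines the boundary, then $0,\nu$ have indices $0,1$. A monomial in two or more variables, one of which is a boundary coordinate, has index $0$, because its Milnor fiber has $\chi=0$. In particular, $\mu$ vanishes except at critical points of $g$ on $Y$ or on a stratum of the boundary.

\begin{lemma}\label{le:local}
Let $\nu_1,\dots,\nu_r$ be some of the boundary coordinates. Suppose that the restriction of $g$ to $\{\nu_1=\dots=\nu_r=0\}$ is Morse--Bott along a manifold $Z$. Suppose also that the functions $P_j=\partial g/\partial\nu_j$ and the other boundary coordinates cut out a reduced normal crossing divisor on $Z$, each with smooth zero set. Then $\mu=(-1)^{\dim Z}$ on the complement of this divisor in $Z$, and $\mu=0$ on the divisor.
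\end{lemma}

\begin{proof}
By the Morse lemma with parameters, $g$ is locally a constant, plus a sum of squares, plus $\sum\nu_j\widetilde P_j$, where $\widetilde P_j|_Z=P_j$. Absorb each nonvanishing $\widetilde P_j$ into $\nu_j$ and take the others as coordinates. Then multiply the indices listed above.
\end{proof}

We illustrate the method on a known count that is needed later. Write $\hat x=(x,1)$, and identify lines with linear forms.

\begin{lemma}\label{le:line}
Let $k\ge3$ and $Y=\{(\ell,x_1,\dots,x_k):x_i\in\ell\cap\CC^2\}$. For general $W$ and $u$, the function $f$ has $4k-6$ critical points on $Y$, all of them Morse.
\end{lemma}

\begin{proof}
At a critical point $\partial f/\partial x_i=r_i\,d\ell$ with $\sum r_i\hat x_i=0$. Solutions with all $x_i$ equal depend on $k+2<2k$ parameters, so they do not occur for general $u$. Elsewhere $Y\to\CC^{2k}$ is an embedding, so the critical points are Morse. Give the two image coordinates the weights $1\pm h$. The fixed points have $x=0$ and $\ell$ an axis. By \eqref{eq:index}, the count is the limit as $h\to0$ of $\langle2h\rangle\langle1+h\rangle\langle1-h\rangle^k$ plus the same term with $-h$ for $h$. This limit is $4k-6$.
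\end{proof}

\section{Computation of the Two-View Degree}\label{a:two}

Throughout, $n\ge8$ and $[n]=\{1,\dots,n\}$. The image points are $x_i,y_i\in\CC^2$ and the data are $u_i,u_i'$. The weights and the data are general, and $f=f_1(x)+f_2(y)$.

\subsection{A compactification}

Let $\Lambda(e)$ be the pencil of lines through $e\in\PP^2$. Let $\overline{\mathcal F}$ be the variety of triples $(e,e',\Gamma)$, where $\Gamma\subset\Lambda(e)\times\Lambda(e')$ is a curve of bidegree $(1,1)$. It is a $\PP^3$-bundle over $\PP^2\times\PP^2$. A smooth $\Gamma$ is the same as a fundamental matrix $F$ of rank two with epipoles $e,e'$. A singular $\Gamma$ is determined by its node $(\ell,\ell')$. So the singular curves form a divisor $D$, the variety of pairs of flags $e\in\ell$, $e'\in\ell'$.

Let $\overline Y$ parametrize a point of $\overline{\mathcal F}$ together with
\[
(\ell_i,\ell_i')\in\Gamma,\qquad x_i\in\ell_i\cap\CC^2,\qquad y_i\in\ell_i'\cap\CC^2\qquad(i\in[n]).
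\]
The projection $\pi:\overline Y\to\CC^{4n}$ is proper. The open set $Y$ where $\Gamma$ is smooth is a manifold of dimension $3n+7$. It maps birationally to $\cB_{2,n}$, since eight general pairs satisfying $F$ determine $F$.

Near a point of $D$, choose linear forms $\ell,\gamma$ spanning $\Lambda(e)$ and $\ell',\gamma'$ spanning $\Lambda(e')$, depending regularly on the flags. The flags and a number $s$ are coordinates on $\overline{\mathcal F}$, with
\[
\Gamma=\{(\ell-\tau\gamma,\ \ell'-\tau'\gamma'):\tau\tau'=s\}.
\]
Write $\tau_i,\tau_i'$ for the parameters of $\ell_i,\ell_i'$. At a point over $D$ put
\[
I=\{i:\ell_i=\ell\},\qquad J=\{i:\ell_i'=\ell'\},\qquad K=I\cap J,\qquad k=|K|.
\]
Then $I\cup J=[n]$. Locally, $\overline Y$ is the product of a manifold and the toric variety $\{\tau_i\tau_i'=s\text{ for }i\in K\}$.

Let $\widehat Y$ be the simultaneous blow-up of the subvarieties $\{s=0,\ \ell_i=\ell_j=\ell\}$ for $i<j$. It has one chart for each ordering of $K$. For the ordering $1,\dots,k$, the toric factor is replaced by an affine space with coordinates $\nu_0,\dots,\nu_k$, where
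\[
\tau_i=\nu_0\cdots\nu_{i-1},\qquad\tau_i'=\nu_i\cdots\nu_k,\qquad s=\nu_0\cdots\nu_k .
\]
Thus $\widehat Y$ is smooth, $\widehat Y\setminus Y$ has normal crossings, and \eqref{eq:index} applies.

\begin{lemma}\label{le:interior}
The total index of $Y$ is $\gEDD(\cB_{2,n})$.
\end{lemma}

\begin{proof}
We first bound the dimension of the set of nonzero tangent vectors of $Y$ killed by $d\pi$. For fixed $F$, the threefold of tuples $(\ell_i,\ell_i',x_i,y_i)$ immerses in $\CC^4$, except along the curve $(x_i,y_i)=(e,e')$. There the kernel has dimension one.

Suppose that the vector has a nonzero component $\dot F$ along $\overline{\mathcal F}$. Each point then lies on that curve or on the surface $F=\dot F=0$. So it contributes at most $2$ to the dimension, including its own tangent vector. The total is at most $14+2n\le3n+6$. If $\dot F=0$, some point lies on the curve, and the total is at most $7+3(n-1)+2=3n+6$.

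Hence, for $c\ge1$, the locus where $\dim\ker d\pi=c$ has codimension greater than $c$. The data with a critical point in this locus have dimension less than $4n$. For general data, all critical points are therefore Morse, and they lie in the open set where $\pi$ is an isomorphism onto smooth points of $\cB_{2,n}$.
\end{proof}

\subsection{The total index}

\begin{proposition}\label{prop:total}
The total index of $\widehat Y$ is
\begin{align*}
E_n={}&4096\tbinom n3\,6^{n-3}-576(4n^2-19n+25)\,5^{n-2}+(81n^2-315n+298)\,4^n\\
&+576(n+1)+\big(384n-640-288(n-1)(n-2)^2\big).
\end{align*}
\end{proposition}

\begin{proof}
We compute the left side of \eqref{eq:index} on $\overline Y$. Give the linear forms $1,x^{(1)},x^{(2)}$ of the first image the weights $0,1+h,1-h$. Use $h'$ and primed symbols for the second image. All fixed points lie over $D$.

A fixed flag is an ordering $(\ell,\gamma,o)$ of the three forms, say with weights $w_1,w_2,w_3$. The parameter $\tau$ has weight $\sigma=w_1-w_2$. We absorb the sign $(-1)^{\dim Y}$ into the factors of (C2). Then the flag contributes $\Phi=\prod_{i<j}\langle w_i-w_j\rangle$. The toric factor is a complete intersection and contributes $\frac2{\sigma+\sigma'}(\frac2\sigma+\frac2{\sigma'})^k$. A point on a coordinate line $\ell$ contributes $\alpha(\ell)$, where $\alpha(\ell)=\langle w\rangle$ if $\ell$ is an axis with tangent weight $w$, and $\alpha(\ell)=0$ if $\ell$ is the line at infinity.

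Each $(\ell_i,\ell_i')$ is one of $(\ell,\ell')$, $(\gamma,\ell')$, $(\ell,\gamma')$. Put $\alpha=\alpha(\ell)$ and $\beta=2\alpha/\sigma+\langle-\sigma\rangle\alpha(\gamma)$. Summing over these choices gives
\[
E_n=\lim_{h,h'\to0}\ \sum_{\text{pairs of flags}}\frac{2\,\Phi\Phi'}{\sigma+\sigma'}\,(\alpha'\beta+\alpha\beta')^n .
\]
The six flags are the following three and their images under $h\mapsto-h$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cccccc}
\text{type}&(\ell,\gamma)&\sigma&h\Phi&\alpha&\beta\\\hline
1&(x^{(1)},x^{(2)})&2h&1-h&\frac{1+h}{1-h}&\frac{3-h}{1-h}\\
2&(x^{(1)},1)&1+h&-\frac{(1-h)(3-h)}{1+h}&\frac{1+h}{1-h}&\frac2{1-h}\\
3&(1,x^{(1)})&-1-h&\frac{9-h^2}{1+h}&0&1
\end{array}
\]

For types $(1,1)$, put $v=h+h'-hh'$ and $G=6^n(1+v/3)^n(1-v)^{1-n}$. The summand is $G/(hh'(h+h'))$. Its sum over the four sign choices tends to $8([v^3]G-[v^2]G)$, where brackets denote coefficients. This is the first term of $E_n$.

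For any $G$ regular at the origin, the sum of $G/(hh')$ over the sign choices tends to $4[hh']G$. In this way the types $(1,2),(2,1)$ give the second term, $(2,2)$ gives the third, and $(1,3),(3,1)$ give the fourth. The type $(3,3)$ gives zero.

Finally, let $a(h)=h\Phi\alpha^n$ for type 2 and $b(h)=h\Phi$ for type 3. The types $(2,3)$ and $(3,2)$ together give
\[
8\,[hh']\,\frac{a(h)b(h')-b(h)a(h')}{h-h'}=8\big(9(a_3-a_2)-8(a_1-a_0)\big),
\]
where $a_j=[h^j]a$. This is the last term.
\end{proof}

As a check, $E_1=E_2=0$. This is expected, since for $n\le2$ the projectivities matching given epipolar lines form a set with $\chi=0$.

\subsection{Critical points on the boundary}

The boundary of $\overline Y$ is the union of the strata $S_I\times S_J'$ with $I\cup J=[n]$. Here $S_I$ consists of the tuples $(e,\ell,\ell_i,x_i)$ in the first image with $\ell_i=\ell$ exactly for $i\in I$. The set $S_J'$ is defined in the same way in the second image. So the two images can be treated separately. Let $\mathcal P$ be the manifold of tuples $(e,\ell_i,x_i)$, without $\ell$.

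At a critical point of $f_1$ on $S_I$, the residual $\rho_i=\partial f_1/\partial x_i$ annihilates the direction of $\ell_i$. For $i\in I$, write $\rho_i=r_i\,d\ell$ and $p_i=r_i\hat x_i\in\ker\ell\cong\CC^2$. Define $q_j$ for $j\in J$ in the same way in the second image. Put
\[
g_2(i)=4i-6,\qquad g_1(i)=(4i-2)\big(2^{n-i}-(n-i)-1\big).
\]

\begin{lemma}\label{le:class}
The critical points of $f_1$ on $S_I$ are the following.
\begin{enumerate}[label=(\alph*)]
\item \textnormal{Free line fits}, for $|I|\ge3$. There are $g_2(|I|)$ copies of $\PP^1$, each parametrized by $e\in\ell$. The $p_i$ are general subject to $\sum p_i=0$. For $j\notin I$, the points $x_j=u_j$ are general and independent of them.
\item \textnormal{Pinned line fits}, for $|I|\ge2$. There are $g_1(|I|)$ points. The numbers $\gamma(p_i)$ are general subject to $\sum\gamma(p_i)=0$. For $j\notin I$, the $\tau_j$ are general and independent of them.
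\item \textnormal{Exact fits}, where $x=u$. Here $|I|\le2$.
\item \textnormal{Clusters}, again with $|I|\le2$. For each $S\subseteq[n]$ with $|S|\ge2$, the function $f_1$ has one Morse point on $\mathcal P$ with $x_i=e$ for $i\in S$ and $x_i=u_i$ otherwise. Its lines $\ell_i$ are distinct, except that $\ell_i=\ell_j$ if $S=\{i,j\}$. Any $\ell\ni e$ may be added to it. If $I=S=\{i,j\}$, then $e$ may also slide along $\ell$ with $x$ fixed.
\end{enumerate}
For $|I|=2$, cases (c) and (d) each give one copy of $\PP^1$. Along these curves and along all line fits, $f_1$ is Morse--Bott on $S_I$.
\end{lemma}

\begin{proof}
For $i\notin I$, rotating $\ell_i$ about $e$ shows that $\rho_i=0$ or $x_i=e$. Let $G=\{i\notin I:\rho_i\ne0\}$. If $G$ is empty, the remaining condition is $\sum p_i=0$, which says that $\ell$ is a critical line for $|I|$ data points.

If $G$ is nonempty, its terms of $f_1$ add up to one quadratic function of $e$. Then $\ell$ is a critical line for $|I|+1$ points, with $e$ as the extra fitted point. In particular, $\sum_G\rho_i$ is a multiple of $d\ell$. This forces $|G|\ge2$, which leaves $2^{n-|I|}-(n-|I|)-1$ choices of $G$.

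When at least three points are fitted, Lemma~\ref{le:line} gives the counts in (a) and (b). With at most two, either their residuals vanish or the two fitted points coincide. This gives (c) and (d).

The pair $(x,\rho)$ determines $u$. For fixed $I$ and $G$, the line fits form an irreducible family as $u$ varies, so each fit is a general member of its family. In (a) the only constraint is $\sum p_i=0$. In (b) the constraints are $\sum\gamma(p_i)=0$ and $\sum_G\rho_i=-(\sum r_i)\,d\ell$. Since $|G|\ge2$, the second can be met for general lines $\ell_i$. In (d) the $\rho_i$ with $i\in S$ are general with sum zero. This proves the genericity claims.

For $i\in G$, take as variables the direction of $\ell_i$ and the offset of $x_i$ from $e$ along $\ell_i$. Their Hessian is $\left(\begin{smallmatrix}0&c\\c&*\end{smallmatrix}\right)$ with $c\ne0$, and eliminating them sets $x_i=e$. The same holds for $i\in S$ on $\mathcal P$. When $I=S=\{i,j\}$, it holds for the direction of $\ell$ and the offset of $x_i$ from $x_j$. In each case what remains is the pullback, by a submersion, of a distance function with general data on a smooth variety. Such a function is Morse.
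\end{proof}

Since $|I|+|J|\ge n$, every critical point on the boundary has a line fit in at least one image. We assign $a=2$ to a free fit and $a=1$ to a pinned fit. For a pinned fit, we replace $p_i$ by the number $\gamma(p_i)$. In both cases $p_i\in\CC^a$, and the critical manifold is the space $\PP^{a-1}$ of linear forms $\gamma$ on $\CC^a$. We use $b$ in the same way for the second image.

Moving $\ell_i$ from $\ell$ to $\ell-\tau_i\gamma$ changes $f_1$ by $\tau_i\gamma(p_i)$ to first order. So the derivatives needed in Lemma~\ref{le:local} are those of
\begin{equation}\label{eq:first}
\sum_{i\in I}\tau_i\,\gamma(p_i)+\sum_{j\in J}\tau_j'\,\gamma'(q_j),\qquad\text{where }\tau_i\tau_i'=s .
\end{equation}

\subsection{Indices of the boundary critical points}

Define numbers $w_{ab}(k)=w_{ba}(k)$ by
\[
\begin{array}{c|ccc}
&w_{11}&w_{12}&w_{22}\\\hline
k=0&1&-1&2\\
k\ge1&2^{k-1}&2^{k-2}(k-3)&2^{k-3}(k-2)(k-5)
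\end{array}
\]

\begin{lemma}\label{le:fits}
The preimage in $\widehat Y$ of a pair of line fits has total index $w_{ab}(k)$. If $|I|=2$ and $k=0$, the same holds with $a=2$ when the first fit is replaced by either curve from (c) or (d).
\end{lemma}

\begin{proof}
Let $k=0$. The critical manifold is $\PP^{a-1}\times\PP^{b-1}$, and on it
\[
\partial f/\partial s=\sum_{i\in I}\gamma(p_i)/\tau_i'+\sum_{j\in J}\gamma'(q_j)/\tau_j .
\]
If $a=2$, then $1/\tau_j=\gamma(\hat u_j)/\ell(\hat u_j)$, and similarly if $b=2$. So this derivative is a bilinear form in $\gamma,\gamma'$. It is general, because the $q_j$ span $\CC^b$ and the $u_j$, respectively $\tau_j$, vary freely. The complement of its zero set has $\chi=2$ if $a=b=2$, and $\chi=1$ otherwise. Lemma~\ref{le:local} gives $w_{ab}(0)$.

Let $k\ge1$. The preimage of the stratum is $\{\nu_0=\nu_k=0\}$. The critical manifold is $Z=T\times\PP^{a-1}\times\PP^{b-1}$. Here $T$ is a smooth toric compactification of the $(k-1)$-dimensional torus of ratios $v=(\tau_i)_{i\in K}$. The terms of \eqref{eq:first} outside $K$ are divisible by $\nu_0\nu_k$. So the two derivatives are local equations of
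\[
P=\gamma\Big(\sum_{i\in K}v_ip_i\Big),\qquad Q=\gamma'\Big(\sum_{i\in K}q_i/v_i\Big).
\]

We may treat $(p_i,q_i)_{i\in K}$ as unconstrained and general. This is immediate if $K\ne I$ and $K\ne J$. If $K=I\ne J$, then $k>a$, so a general tuple $(p_i)$ can be rescaled to have sum zero. Rescaling only translates the torus. The case $K=J\ne I$ is symmetric. If $I=J=[n]$, the map $v\mapsto(\sum v_ip_i,\sum q_i/v_i)$ is a submersion at $v=(1,\dots,1)$, since $n\ge5$. So the rescaled tuples are again dense.

Thus $P$ and $Q$ are general members of basepoint free systems. By Bertini's theorem, Lemma~\ref{le:local} applies. The set of $\gamma$ not vanishing on a given nonzero vector has $\chi=1$. The total index is therefore
\[
(-1)^{k+a+b-3}\,\chi\Big\{v:\ \sum v_ip_i\ne0,\ \sum q_i/v_i\ne0\Big\}.
\]

By \cite{Kh}, general Laurent polynomials with Newton polytopes $\Pi_j$ have a common zero set with $\chi=\prod\Pi_j/(1+\Pi_j)$, where products are read as mixed volumes. Here the polytopes are a simplex $\Pi$ and its negative $\Pi'$, with $\Pi^i\Pi'^j=\binom{k-1}i$ for $i+j=k-1$. For $a\in\{1,2\}$ we have $1-(\frac\Pi{1+\Pi})^a=\sum_i(1-i)^{a-1}(-\Pi)^i$. By inclusion and exclusion, the total index is
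\[
\sum_{i+j=k-1}\binom{k-1}i(i-1)^{a-1}(j-1)^{b-1}=w_{ab}(k).\qedhere
\]
\end{proof}

Up to exchanging the images, the remaining critical points have an exact fit or a cluster in the first image, and $A=[n]\setminus J$ has at most one element. The fit in the second image is then free.

\begin{lemma}\label{le:special}
Fix $A$ with $|A|\le1$ and a free line fit in $S_J'$. The exact fits and clusters paired with it have total index
\[
\begin{cases}
(n-3)(n-8)+(2-n)(2^n-n-1)+n(n-1)&\text{if }A=\emptyset,\\
(2n-9)-(2^n-n-1)+2(n-1)&\text{if }|A|=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
All points in question lie on the closure of $S_A\times S_J'$ in $\widehat Y$, which is the divisor $\nu_k=0$. Near them it is a product $\widehat S_A\times S_J'$, where $\widehat S_A\supseteq S_A$ is smooth with boundary coordinates $\nu_0,\dots,\nu_{k-1}$.

Let $Z\subseteq S_A$ be the set of exact fits, or the set of clusters for one $S$. For exact fits, generic smoothness shows that $f_1$ is Morse--Bott along the fiber $\{x=u\}$ of $\widehat S_A$, and that this fiber is transversal to the boundary. For clusters, the same holds along the closure of $Z$ by Lemma~\ref{le:class}, except where $I=S$ is a pair. We treat that case last.

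For $i\in A$ we have $r_i=0$ or $x_i=e$, so $\gamma(p_i)=0$. By \eqref{eq:first},
\[
\partial f/\partial\nu_k=(s/\nu_k)\,\gamma'(V),\qquad V=\sum_{j\in J}q_j/\tau_j\in\CC^2 .
\]
On the boundary of $\widehat S_A$, the vector $(s/\nu_k)V$ is a nontrivial combination of at most two $q_j$, so it is nonzero. On $Z$ the $\tau_j$ are never all equal, and the $q_j$ are general with sum zero. By Bertini's theorem, $V$ vanishes transversally on $Z$, in codimension two. Where $V\ne0$, the zero of $\gamma'(V)$ in $\gamma'$ is simple. So Lemma~\ref{le:local} applies, and the total index is
\begin{equation}\label{eq:V}
(-1)^{\dim Z+1}\,\chi(Z\setminus\{V=0\}).
\end{equation}

\textit{Exact fits.} If $\ell$ contains no $u_j$ with $j\in J$, then $V=M(\ell)\gamma$, where $M(\ell)=\sum_Jq_j\otimes\hat u_j/\ell(\hat u_j)$. This is a general pair of logarithmic one-forms on the dual plane, with poles along the lines $\Lambda(u_j)$. The bundle of such forms is globally generated, with determinant $\mathcal O(|J|-3)$. Hence $M$ has rank one along a smooth curve $\Sigma_J$ of degree $|J|-3$, transversal to the arrangement of lines, and rank two elsewhere.

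Let $A=\emptyset$, so $\dim Z=3$. There are two parts of $Z$.
\begin{itemize}
\item The line $\ell$ contains no $u_j$, and $e\in\ell$. This part has $\chi=2\binom{n-2}2$. On it, $\{V=0\}$ is $\Sigma_J$ with $n(n-3)$ points removed.
\item The line $\ell$ contains exactly one $u_j$, and $e=u_j$, and $\ell_j\ne\ell$ is arbitrary. This part has $\chi=n(3-n)$. For each $j$, the equation $V=0$ requires $\sum_{i\ne j}q_i/\tau_i\in\CC q_j$ and then determines $\ell_j$. The requirement is the vanishing of a general logarithmic form on $\Lambda(u_j)$ with $n-1$ poles. It has $n-3$ solutions.
\end{itemize}
Thus $\chi(Z)=6-2n$ and $\chi\{V=0\}=\chi(\Sigma_J)=-(n-3)(n-6)$. So \eqref{eq:V} equals $(n-3)(n-8)$.

Let $A=\{1\}$, so $\dim Z=2$ and $u_1\in\ell$. The part where $\ell$ contains no other $u_j$ has $\chi=2(3-n)$. On it $V$ has $n-4$ zeros, one for each point of $\Sigma_J\cap\Lambda(u_1)$. The rest of $Z$ consists of $n-1$ affine lines with $e=u_j$, on which $V$ has no zeros. So \eqref{eq:V} equals $-(6-2n+(n-1)-(n-4))=2n-9$.

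\textit{Clusters.} Here $\dim Z\le1$, so $V$ has no zeros. If $A=\emptyset$, then $Z$ is $\Lambda(e)$ with the lines $\ell_i$ removed. So \eqref{eq:V} is $2-n$ for $|S|\ge3$ and $3-n$ for $|S|=2$. If $|A|=1$, then $Z$ is a point and \eqref{eq:V} is $-1$, unless $S$ is a pair containing $A$. In that case $Z$ is empty.

\textit{Clusters with $I=S=\{1,2\}$.} Now $p_2=-p_1$, and $\gamma(p_1)$ has a simple zero at $e=x_1$. If $A=\{1\}$, then $k=1$ and the critical manifold is $\PP^1\times\PP^1$. The two derivatives are $\gamma(p_2)$ and $\gamma'(q_2)$. Lemma~\ref{le:local} gives total index $1$.

If $A=\emptyset$, apply the Morse lemma to $f_1$, keeping as parameters $\tau_1$, $\tau_2$ and the position of $e$ on $\ell$. Where $\tau_1=\tau_2$, the critical value is that of fitting one line to two points, so it is constant. Thus $f_1$ is a constant, plus a sum of squares, plus $(\tau_1-\tau_2)\varepsilon$, where $\varepsilon=\gamma(p_1)$ at $\tau_1=\tau_2=0$. On $\widehat Y$ this gives
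\[
f=\text{constant}+\text{squares}+\nu_0(1-\nu_1)\varepsilon+\nu_2\widetilde Q .
\]
Here $\widetilde Q$ restricts to $\gamma'(\nu_1q_1+q_2)$ on the critical set, so it is a unit or a coordinate replacing $e'$. The index is $-1$ where $\varepsilon\ne0$, $\widetilde Q\ne0$ and $\nu_1\ne0,1,\infty$. It is zero elsewhere. That set has $\chi=-1$, so the total index is again $1$.

Altogether, each of the $2^n-n-1$ clusters contributes $2-n$ if $A=\emptyset$ and $-1$ if $|A|=1$. Each pair $S\supseteq A$ contributes $2$ more.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Use the formulas for $g_1,g_2$ at all arguments $i\ge0$, and put
\[
M_n=\sum_{I\cup J=[n]}\ \sum_{a,b\in\{1,2\}}g_a(|I|)\,g_b(|J|)\,w_{ab}(|I\cap J|).
\]
By Lemma~\ref{le:fits}, this is the total index of the boundary, apart from the following terms and their mirror images. They are the terms with $|I|\le a$ for which $A=[n]\setminus J$ has at most one element. These must be replaced by the values in Lemma~\ref{le:special}. For each $A$ and each free fit in the second image, the comparison is
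\[
\begin{array}{c|ccc}
&\text{terms of }M_n&\text{Lemma~\ref{le:special}}&\text{difference}\\\hline
A=\emptyset&(2-n)2^n+2n^2-4n-14&(2-n)2^n+3n^2-13n+22&n^2-9n+36\\
|A|=1&-2^n+4n-6&-2^n+5n-10&n-4
\end{array}
\]
By Lemma~\ref{le:interior} and Proposition~\ref{prop:total},
\begin{equation}\label{eq:sum}
\gEDD(\cB_{2,n})=E_n-M_n-2(4n-6)(n^2-9n+36)-2n(4n-10)(n-4).
\end{equation}

It remains to evaluate $M_n$. Write $w_{ab}$ as its formula for $k\ge1$ plus a correction at $k=0$. The corrections to $w_{11},w_{12},w_{22}$ are $\frac12,-\frac14,\frac34$. Expand in falling factorials of $n-|I|$, $n-|J|$ and $k$, and apply the multinomial theorem. With $\partial=d/dt$, put
\begin{align*}
R&=4n-2-8\partial,& U&=4n-6-4\partial,\\
T&=4n-2+(4n-10)\partial-4\partial^2,& S&=U(2\partial-3)-2T=22-20n+20\partial .
\end{align*}
Here $U$ encodes $g_2$, and $R$ and $-T$ encode the exponential and polynomial parts of $g_1$. We get
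\begin{align*}
M_n={}&\tfrac12R^2t^n\big|_{t=6}+\tfrac12RS\,t^n\big|_{t=5}+\tfrac18(S^2+U^2+4R^2)t^n\big|_{t=4}\\
&-\tfrac12R(U+2T)t^n\big|_{t=3}+\tfrac14(3U^2+2TU+2T^2)t^n\big|_{t=2}\\
={}&(128n^2-224n+72)6^{n-2}-(480n^2-1140n+550)5^{n-2}+(125n^2-385n+268)4^{n-1}\\
&-(32n^3+72n^2-536n+270)3^{n-3}+(n^4+2n^3-2n^2-63n+70)2^{n-1}.
\end{align*}
For $n=0,\dots,4$ this gives $72,52,-40,-312,-3712$, in agreement with the defining sum. Substituting in \eqref{eq:sum} yields \eqref{eq:main}.
\end{proof}

\section{Computation of the Growth Rates}\label{a:growth}

\subsection{Proof of Theorem~\ref{thm:growth}}

Replace $B$ by its image in a Chow variety, so that distinct $b$ give distinct $V_b$. Let $d=\dim B$. After shrinking $B$, we may assume that it is smooth and affine with trivial tangent bundle, and that the family is smooth over $B$. Let $Y_n$ be its $n$-th fiber power.

Put $n_0=d+1$. Each general point of $V_b$ lowers the dimension of the set of other fibers through the points chosen so far. Hence $Y_n\to X_n$ is birational for $n\ge n_0$.

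Let $\cN\subseteq B\times\CC^{2N}$ be the family of the varieties $N_b=N_{V_b}$, and let $\cN_n$ be its fiber power. It is a vector bundle over $Y_n$, of dimension $Nn+d$. Lift a frame of $TB$ to regular vector fields on $Y_1$, with components $v_1(b,z),\dots,v_d(b,z)$ along $\CC^N$. Then $N_{X_n}$ is the closed image of one component of the subvariety of $\cN_n$ defined by
\begin{equation}\label{eq:balance}
\sum_{i=1}^n\rho_i\cdot v_j(b,z_i)=0\qquad(j=1,\dots,d).
\end{equation}

Let $R(b,L)$ be the squarefree Chow form of $N_b^\infty$. It vanishes at an $N\times2N$ matrix $L$ exactly when $\ker L$ meets $N_b^\infty\setminus\{0\}$. By definition, $\kappa$ is the rank of the map $\theta:b\mapsto[R(b,\cdot)]$. We shrink $B$ so that $R$ is regular and the projective closures $\overline N_b$ form a closed family.

\paragraph{The upper bound.}
Choose general linear coordinates $(p,q)\in\CC^N\times\CC^N$ on $\CC^{2N}$, and shrink $B$ so that $p$ does not vanish on $N_b^\infty\setminus\{0\}$. On $\cN$, each coordinate of $q$ satisfies its characteristic polynomial over $\mathcal O(B)[p]$. This polynomial is monic of degree $\delta$ and has total degree $\delta$.

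Let $a$ be the list of coefficients of the top-degree forms of these polynomials. The zero set of each form is a projection of $N_b^\infty$. So $\theta(b)$ determines $a$ up to finitely many choices, and $\dim\CC[a]\le\kappa$. Embed $B$ in an affine space whose coordinates $b$ include all the other coefficients.

The degrees of the equations \eqref{eq:balance} do not depend on $n$, and projection does not increase degree. By B\'ezout's inequality, it suffices to show $\deg\cN_n=O(n^\kappa\delta^n)$. We bound the affine Hilbert function $H(t)$ of $\cN_n$. From now on, $p$ and $q$ denote the coordinates of all $n$ factors.

Reduce a monomial of degree at most $t$ using the characteristic polynomials. Each step lowers the degree in $q$. A step that uses a coefficient outside $a$ also lowers the total degree in $(p,q)$. The result is a combination of terms
\[
a^\lambda b^\beta p^\alpha q^\epsilon\qquad\text{with }|\lambda|\le t,\quad|\beta|+|\alpha|\le t,\quad\text{and all entries of }\epsilon\text{ below }\delta .
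\]
The ring $\mathcal O(\cN_n)$ is a finite torsion-free module of rank $\delta^n$ over $\mathcal O(B)[p]$. So it embeds in a free module of that rank. The finitely many $q^\epsilon$ map to vectors of degree at most some $t_0=t_0(n)$.

Let $h(t,r)$ be the dimension of the span of the functions $a^\lambda b^\beta$ with $|\lambda|\le t$ and $|\beta|\le r$. It is monotone. For large $t$ and $r$ it is a bigraded Hilbert polynomial of total degree $d$, whose degree in $t$ is at most $\kappa$. Therefore $h(t,r)\le C_1t^\kappa\binom{r+d-\kappa}{d-\kappa}$ for $0\le r\le t$ and $t\ge1$, with $C_1$ independent of $n$. Summing over the monomials $p^\alpha$ of each degree $s$ gives
\[
H(t-t_0)\le\delta^n\sum_{s=0}^t\binom{s+Nn-1}{Nn-1}h(t,t-s)\le C_1\delta^nt^\kappa\binom{t+Nn+d-\kappa}{Nn+d-\kappa}.
\]
Letting $t\to\infty$, we find $\deg\cN_n\le C_1\delta^n(Nn+d)!/(Nn+d-\kappa)!=O(n^\kappa\delta^n)$.

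\paragraph{The lower bound.}
Write $n=n_0+n'$. Work over the open set where $Y_{n_0}\to X_{n_0}$ is an isomorphism onto smooth points. There the terms of \eqref{eq:balance} with $i\le n_0$ already have rank $d$ as linear forms in $\rho$. Multiply the other terms by a parameter $t$. The solutions form a family of vector bundles.

For $t\ne0$, the total space is a linear transform of an open subset of $N_{X_n}$. For $t=0$, it is the variety $Z$ whose points consist of a point of an open subset of $N_{X_{n_0}}$, which determines $b$, and $n'$ arbitrary points $\zeta_i\in N_b$. Degree does not increase in a limit, so $\deg N_{X_n}\ge\deg\overline Z$. It suffices to find a linear section of $Z$ with many isolated points.

Cut $N_{X_{n_0}}$ by linear equations to a $\kappa$-dimensional germ $B'$, at a general point $b_0$, on which $\theta$ is an immersion. The covectors $d_bR(b_0,L)$ with $R(b_0,L)=0$ span $T^*_{b_0}B'$. Indeed, if they all kill a vector $v$, then $\partial_vR(b_0,\cdot)$ is a multiple of the squarefree form $R(b_0,\cdot)$, so $d\theta(v)=0$. Choose $L^{(1)},\dots,L^{(\kappa)}$ that give a basis, each with a kernel meeting $N_{b_0}^\infty$ in a single line.

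Split the $n'$ indices into $\kappa$ groups of size at least $\lfloor n'/\kappa\rfloor$. For $i$ in group $j$, impose $L_i\zeta_i=c_i$, with $L_i$ general near $L^{(j)}$ and $c_i$ general. (If $\kappa=0$, general $L_i$ already give $\delta^{n'}$ isolated points.) Let $\phi_j$ be the sum over group $j$ of a general linear form in $\zeta_i$.

Pick one index $i_j$ in each group. By the implicit function theorem, the equations $R(b,L_{i_j})=0$ have one solution $b_*\in B'$ near $b_0$. Over $b_*$, each $\zeta_{i_j}$ can be taken to be an isolated solution at infinity in $\overline N_{b_*}$. The point $b_*$ does not depend on the other $L_i$, so each other $\zeta_i$ has $\delta$ finite values. This gives at least $\lfloor n'/\kappa\rfloor^\kappa\delta^{n'-\kappa}$ distinct points of the compactified solution set.

At each of them, the solution set has dimension at least $\kappa$. The function $1/\phi_j$ is holomorphic there and vanishes exactly where $\zeta_{i_j}$ is infinite. So $(1/\phi_1,\dots,1/\phi_\kappa)$ has an isolated zero, and it is a finite open map near the point. Setting all $\phi_j$ equal to large constants therefore gives an isolated point of $Z$ near each of these points. Hence $\deg N_{X_n}\ge\lfloor n'/\kappa\rfloor^\kappa\delta^{n'-\kappa}$.\qed

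\subsection{Proof of Theorem~\ref{thm:orders}}

By Theorem~\ref{thm:growth} and \eqref{eq:known}, we only need to find $\kappa$. Note that $N_V^\infty\cap\{\rho=0\}=V^\infty$, so $\theta(b)$ determines $V_b^\infty$.

\textit{1.} Call a map $z\mapsto cz+z_0$ of an image a \textit{homothety}. We first show that homotheties do not change $N_V^\infty$ for $V=M_{\mathcal C}$. This is clear for translations. Scaling image $j$ acts by $(z_j,\rho_j)\mapsto(cz_j,\rho_j/c)$, which is the Hamiltonian flow of $\rho_j\cdot z_j$. Since $N_V^\infty$ is Lagrangian, it suffices to show that this function vanishes on it.

The closure $\overline V\subset(\PP^2)^m$ is smooth \cite{MRW}. By Bertini's theorem, it is transversal to all intersections of the $m$ divisors at infinity. Let $(z,\rho)\in N_V$ have norm $r\to\infty$, with $z$ converging in $\overline V$. If $z_j$ is bounded, then $\rho_j\cdot z_j=O(r)$. Otherwise, for each unbounded $z_k$, let $\omega_k$ be the reciprocal of its larger coordinate. The $\omega_k$ are part of a coordinate system on $\overline V$. The tangent field $-\omega_j\,\partial/\partial\omega_j$ differs from $z_j\cdot\partial/\partial z_j$ by a vector of norm $O(|\omega_j|\,|z|)=o(r)$. As $\rho$ kills the former, $\rho_j\cdot z_j=o(r^2)$, as required.

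Let $c_j$ be the center of camera $j$, and let $H_j$ be the plane that it maps to infinity. The points at infinity of image $j$ are the rays through $c_j$ in $H_j$. Suppose that a world homography acts on every image by a homothety. Then it fixes the lines $H_j\cap H_k$ pointwise, so it is the identity when $m\ge3$. Thus $\theta$ is constant on orbits of dimension $15+3m$ in $(\PP^{11})^m$, and $\kappa\le8m-15$.

Conversely, the line $H_j\cap H_k$ induces a projectivity $A_{jk}$ between the lines at infinity of images $j$ and $k$. The projection of $V^\infty$ to these two images is the quadric cone given by the top-degree part of the epipolar equation. This cone is the equation of the graph of $A_{jk}$. So $\theta$ determines all $A_{jk}$.

For three cameras, the triple $(A_{12},A_{23},A_{31})$ is general in $\mathrm{PGL}_2^3$. Indeed, linear changes of the images act transitively on triples whose composite lies in a given conjugacy class. This class is not constant. To see this, take the $H_j$ to be the coordinate planes of $\CC^3$, with the centers at infinity. The composite then multiplies an axis by the product of the three slopes of the centers, up to sign. So three cameras give rank $9$.

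Now fix three cameras and let $j>3$. The composite around $1,2,j$ is not the identity, and it fixes the ray to $H_1\cap H_2\cap H_j$. So $A_{1j},A_{2j},A_{3j}$ determine this point up to finitely many choices. The same holds for the two analogous points, and hence for $H_j$. They then determine $c_j$, as the center of the perspectivity from $H_j\cap H_1$ to $H_j\cap H_2$. Finally they determine $C_j$ up to a homothety. Each further camera thus adds $8$ to the rank, and $\kappa\ge9+8(m-3)=8m-15$.

\textit{2.} A general camera is a calibrated camera followed by an affine map of the image. Affine maps preserve smoothness and $\deg N_V$, and $\theta$ is equivariant under them. So $\delta=\delta_m$. Also, by part 1, near a general calibrated arrangement the fiber of $\theta$ consists of the arrangements $(G_jC_jH)_j$, with homotheties $G_j$ and a homography $H$ near the identity.

The two rays of a calibrated camera through the circular points of its image meet the absolute conic $\Omega$. Homotheties fix the circular points. If $(G_jC_jH)_j$ is calibrated, the conic $H\Omega$ therefore meets the same $2m$ rays.

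The first-order deformations of $\Omega$ form an $8$-dimensional space of normal fields. Meeting a ray through $p\in\Omega$ requires the field at $p$ to lie in the plane $\Pi$ spanned by the ray and the tangent line. For one camera, the two pairs $(p,\Pi)$ and $(p',\Pi')$ are general, because the center can be placed on $\Pi\cap\Pi'$. No nonzero field satisfies all conditions of this form, so any eight general ones are independent.

For $m\ge4$ it follows that $H\Omega=\Omega$. Then $H$ is a similarity, and each $G_j$ is the identity. So the fibers of $\theta$ in the $6m$-dimensional space of calibrated arrangements have dimension $7$, and $\kappa=6m-7$.

\textit{3.} The cone $(M_{\mathcal C}^L)^\infty$ determines the direction of each image of $L$. This gives the ray of camera $j$ in $H_j$ that meets $L$. Four such rays are general transversals of $L$, and only finitely many lines meet them all. So $\kappa=\dim B=4$.

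\textit{4.} The cone $(L_{\mathcal C}^X)^\infty$ determines the direction of each line $\Lambda(C_jX)$ in the dual chart. This gives the plane spanned by $X$ and a fixed ray of camera $j$. Three such planes determine $X$. So $\kappa=\dim B=3$.\qed

\subsection{Proof of Proposition~\ref{prop:unit}}

The upper bound follows from Proposition~\ref{prop:weights} and Theorems~\ref{thm:two} and~\ref{thm:growth}. For the lower bound, write $n=n_1+\delta r$ with $n_0\le n_1<n_0+\delta$. Take a general real point $z\in X_{n_1}$, with parameter $b_0$. A general $u\in\CC^N$ has $\delta$ Morse critical points on the smooth locus of $V_{b_0}$. They extend holomorphically to nearby $b$. Let $g(b)$ be the sum of their critical values, viewed as a function on $X_{n_1}$ near $z$.

Give the last $\delta r$ features the data $u$, and distribute them evenly among the $\delta$ branches. Give the first $n_1$ features the data $\tilde u=z+\frac r2\nabla g(z)$, with the gradient taken along $X_{n_1}$. After the last features are eliminated, the objective on $X_{n_1}$ is $z'\mapsto\|z'-\tilde u\|^2+rg(z')$. The point $z$ is critical. Its Hessian determinant is a polynomial in $r$, which is nonzero at $r=0$ because $z$ is real.

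For large $r$ we thus obtain $(\delta r)!/(r!)^\delta$ Morse critical points on $Y_n$, at points where $Y_n\to X_n$ is an immersion. Each persists when the data move, and sweeps out an open subset of the normal bundle. For general nearby data, they give distinct critical points on the smooth locus of $X_n$. By Stirling's formula, $\EDD(X_n)\ge c\,n^{-(\delta-1)/2}\delta^n$.\qed

\end{document}
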